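\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title[Localized deformation by linear inequalities]{Localized deformation with the dominant energy condition by linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localized deformation theorem of J.~Corvino and L.-H.~Huang for the dominant energy condition, in its original weighted spaces. Since the conclusion is an inequality, it suffices to solve a linear differential inequality with some room to spare. An explicit integral does this near the boundary, and the Hahn--Banach theorem does it in the interior. No coercivity estimate, Schauder theory for systems, or nonlinear iteration is needed. The uniform higher regularity version and the interpolation theorem also follow, with smooth compactly supported deformations.
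\end{abstract}

\maketitle

\section{Introduction}

Many arguments about initial data sets, including the proof of the Positive Mass Theorem by R.~Schoen and S.-T.~Yau \cite{SY}, begin by perturbing the dominant energy condition $\mu\ge|J|_g$ to a strict inequality. It is useful to know when the perturbation can be confined to a given region. J.~Corvino \cite{C}, Corvino and Schoen \cite{CS}, and P.~Chru\'sciel and E.~Delay \cite{CD} show that small changes of the scalar curvature, or of the constraint map $\Phi(g,\pi)=(2\mu,J)$, can be prescribed by localized deformations when the adjoint of the linearization has no kernel. This does not control $\mu-|J|_g$, because the metric that measures $J$ also changes to first order.

To cancel that change, Corvino and L.-H.~Huang \cite{CH}, building on \cite{EHLS}, introduce the modified constraint map
\[
\Phi^W_{(g,\pi)}(\gamma,\tau)=\Phi(\gamma,\tau)+\bigl(0,\tfrac12\gamma\cdot_g(J+W)\bigr),
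\qquad (\gamma\cdot_gY)^i=g^{ij}\gamma_{jk}Y^k,
\]
where $J$ is the current density of $(g,\pi)$ and $W$ is a vector field. Fix $\alpha\in(0,1)$ and a compact connected smooth manifold $\Ob$ of dimension $n\ge3$, with boundary $\partial\Omega$ and interior $\Omega$. We say that $(g,\pi)$ satisfies the \emph{no-kernel condition} if the formal adjoint of $P:=D\Phi^0_{(g,\pi)}|_{(g,\pi)}$ has trivial kernel on $\Omega$. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CH}}]\label{thm:main}
Let $(g,\pi)\in C^{4,\alpha}(\Ob)\times C^{3,\alpha}(\Ob)$ satisfy the no-kernel condition. There are $\epsilon,C>0$ with the following property. Whenever $\|(\psi,V)\|_{\B_0\times\B_1}\le\epsilon$, one can find $(h,w)\in\B_2\times\B_2$ with
\[
\|(h,w)\|_{\B_2\times\B_2}\le C\|(\psi,V)\|_{\B_0\times\B_1}
\]
such that $(\bar g,\bar\pi)=(g+h,\pi+w)$ is a $C^{2,\alpha}(\Ob)\times C^{2,\alpha}(\Ob)$ initial data set and
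\begin{equation}\label{eq:goal}
\bar\mu-|\bar J|_{\bar g}\ge\mu-|J+V|_g+\psi.
\end{equation}
\end{theorem}

The exponentially weighted spaces $\B_k$ are those of \cite{CH} and are recalled in Section~\ref{sec:spaces}. In \cite{CH} the field $V$ must also lie in a small $C^{2,\alpha}(\Ob)$ neighborhood of zero. We do not need that restriction.

The original proof, which is the only one we know of, solves the equation $\Phi^V_{(g,\pi)}(\bar g,\bar\pi)=\Phi^V_{(g,\pi)}(g,\pi)+(2\psi,V)$. It uses weighted Hardy and Korn inequalities, a coercivity estimate, a variational solution of the linearized system, Douglis--Nirenberg estimates for a system of mixed order, and a nonlinear iteration, all uniformly in $V$. The later work of Huang and D.~Lee \cite{HL} builds on that method. The solution operators of Y.~Mao and Z.~Tao \cite{MT} and of P.~Isett, Mao, S.-J.~Oh, and Tao \cite{IMOT} offer an alternative to the variational step in Sobolev spaces, but on that route one still inverts both constraints and then solves a nonlinear equation.

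We work with the inequality directly. For $u=(h,w)$, write $Pu=(P_1u,P_2u)$ and set
\[
\Lambda u=\tfrac12P_1u-|P_2u|_g.
\]
Up to a quadratic error, $u$ raises $\mu-|J|_g$ by at least $\Lambda u$. So we only need $\Lambda u\ge|\psi|+|V|_g$ with a margin. Near the boundary we take $w=0$. Then $P_2u$ is a lower order term, and the momentum constraint never has to be solved. What remains is absorbed by a multiple of one fixed deformation $b$ with $\Lambda b>0$, whose existence follows from the no-kernel condition and the Hahn--Banach theorem. Apart from basic real and functional analysis, we quote only interior regularity for the Euclidean Laplacian.

The ingredients have precedents. The cancellation in Lemma~\ref{lem:taylor} is the idea of \cite[Lemma 3.3]{CH}. The substitution \eqref{eq:H} is used in \cite{MT}, and the operator $S$ in Section~\ref{sec:boundary} is a version of the conic solution operators of Oh and D.~Tataru \cite{OT} and of \cite{MT,IMOT}. Deducing approximation from uniqueness for the adjoint is classical, see B.~Malgrange \cite{M}, and so is obtaining strict positivity by duality, see D.~Sullivan \cite{S}. Explicit local deformations that raise scalar curvature appear in work of J.~Lohkamp \cite{L} and of S.~Brendle, F.~Marques, and A.~Neves \cite{BMN}. The barrier in Section~\ref{sec:higher} is of Lohkamp's type.

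The same method gives a uniform version with higher regularity. Fix a smooth defining function $r:\Ob\to[0,1]$, so that $r>0$ in $\Omega$, while $r=0$ and $dr\ne0$ on $\partial\Omega$.

\begin{theorem}\label{thm:higher}
Let $k\ge0$, and let $(g_0,\pi_0)\in C^2(\Ob)\times C^1(\Ob)$ satisfy the no-kernel condition. There are a $C^2\times C^1$ neighborhood $\mathcal U$ of $(g_0,\pi_0)$ and $\epsilon,C>0$ with the following property. If $(g,\pi)\in\mathcal U$, if $(\psi,V)$ is continuous with compact support in $\Omega$, and if
\[
\lambda:=\sup_\Omega r^{-k-\alpha}(|\psi|+|V|_g)\le\epsilon,
\]
then \eqref{eq:goal} holds for an initial data set $(\bar g,\bar\pi)=(g+h,\pi+w)$ with $(h,w)\in C_c^\infty(\Omega)$ and $\|(h,w)\|_{C^{k+2,\alpha}}\le C\lambda$.
\end{theorem}

This contains \cite[Theorem 1.2]{CH}. Indeed, $\lambda$ is bounded by a multiple of $\|(\psi,V)\|_{\B_0\times\B_1}$, which is assumed small there. By Taylor's theorem it is also bounded by a multiple of $\|(\psi,V)\|_{C^{k,\alpha}\times C^{k+1,\alpha}}$, which appears in the estimate there. As a consequence we recover \cite[Theorem 1.3]{CH}.

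\begin{theorem}\label{thm:interp}
Let $(g_0,\pi_0)$ be as in Theorem~\ref{thm:higher}, and let $\chi:\Ob\to[0,1]$ be smooth with $\chi(1-\chi)\in C_c^\infty(\Omega)$. If $(g_1,\pi_1)$ and $(g_2,\pi_2)$ are close enough to $(g_0,\pi_0)$ in $C^2\times C^1$, then there is $(h,w)\in C_c^\infty(\Omega)$ for which $(\bar g,\bar\pi)=\chi(g_1,\pi_1)+(1-\chi)(g_2,\pi_2)+(h,w)$ is an initial data set with
\[
\bar\mu-|\bar J|_{\bar g}\ge\chi(\mu_1-|J_1|_{g_1})+(1-\chi)(\mu_2-|J_2|_{g_2}).
\]
\end{theorem}

Our method produces inequalities only. We do not reprove the exact local surjectivity theorem \cite[Theorem 3.1]{CH} or the asymptotic gluing theorem \cite[Theorem 1.4]{CH}.

Section~\ref{sec:prelim} fixes notation and proves two basic lemmas. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, assuming a boundary construction that is carried out in Section~\ref{sec:boundary}. Section~\ref{sec:higher}, which is not needed for Theorem~\ref{thm:main}, proves Theorems~\ref{thm:higher} and~\ref{thm:interp}.

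\section{Preliminaries}\label{sec:prelim}

Repeated upper and lower indices are summed, and $*$ denotes a linear combination of contractions. The constant $C$ may change from line to line.

\subsection{Initial data sets}
An initial data set $(g,\pi)\in C^2(\Ob)\times C^1(\Ob)$ consists of a Riemannian metric and a symmetric $(2,0)$ tensor. Its mass and current densities are given by
\[
\Phi(g,\pi)=(2\mu,J)=\bigl(R_g+\tfrac1{n-1}(\tr_g\pi)^2-|\pi|_g^2,\ \Div_g\pi\bigr).
\]
A \emph{deformation} is a pair $u=(h,w)$ of symmetric tensors of the same types as $(g,\pi)$. We use the pointwise norm $|u|_2=|u|_g+|\nabla u|_g+|\nabla^2u|_g$.

\subsection{Modified constraint map}
By the usual variation formulas, $P(h,w)=D\Phi|_{(g,\pi)}(h,w)+(0,\frac12h\cdot_gJ)$ has the components
\begin{align*}
P_1(h,w)&=\Div_g\Div_g\bigl(h-(\tr_gh)g\bigr)+\mathrm{Ric}_g*h+\pi*\pi*h+\pi*w,\\
P_2(h,w)&=\Div_gw+\pi*\nabla h+\tfrac12h\cdot_gJ.
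\end{align*}
To a symmetric $(2,0)$ tensor $H$ we associate
\begin{equation}\label{eq:H}
h[H]=2H^\flat-\tfrac2{n-1}(\tr_gH)g,\qquad\text{so that}\quad h[H]-(\tr_gh[H])g=2H^\flat.
\end{equation}
In any coordinate chart we then have
\begin{equation}\label{eq:P}
P(h[H],w)=\bigl(2\partial_i\partial_jH^{ij},\ \partial_jw^{ij}\bigr)+a_1*\partial H+a_2*w+a_3*H,
\end{equation}
where the coefficients $a_1,a_2$ are $C^1$ and $a_3$ is continuous.

The operator $\Lambda=\frac12P_1-|P_2|_g$ satisfies
\[
\Lambda(u+v)\ge\Lambda u+\Lambda v,\qquad\Lambda(cu)=c\Lambda u\quad\text{for constants }c\ge0.
\]

\begin{lemma}\label{lem:taylor}
There are $c,C>0$, locally uniform in $(g,\pi)\in C^2(\Ob)\times C^1(\Ob)$, such that if $|u|_2\le c$, then $(\bar g,\bar\pi)=(g,\pi)+u$ is an initial data set and
\[
\bar\mu-|\bar J|_{\bar g}\ge\mu-|J|_g+\Lambda u-C|u|_2^2.
\]
\end{lemma}

\begin{proof}
For $|h|_g\le\frac12$, the endomorphism $E=(I+g^{-1}h)^{1/2}=I+\frac12g^{-1}h+O(|h|_g^2)$ satisfies $|Y|_{\bar g}=|EY|_g$. At each point, $(2\bar\mu,E\bar J)$ is a smooth function of the $2$-jets of $g,h$ and the $1$-jets of $\pi,w$. Taylor's theorem gives
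\[
(2\bar\mu,E\bar J)=(2\mu,J)+Pu+O(|u|_2^2).
\]
Now apply the triangle inequality.
\end{proof}

\subsection{Kernel of the adjoint operator}
As in \cite{CH}, the kernel of $P^*$ on $\Omega$ consists of the weak solutions $(f,X)\in H^2_{\rm loc}(\Omega)\times H^1_{\rm loc}(\Omega)$ of $P^*(f,X)=0$. That is,
\[
\int_\Omega\bigl(fP_1v+g(X,P_2v)\bigr)\,d\mu_g=0\qquad\text{for all deformations }v\in C_c^\infty(\Omega).
\]
Nothing is assumed about growth at $\partial\Omega$. We need to know that measure solutions belong to this kernel. The reduction to a determined system below is standard, cf.\ \cite[Proposition 3.1]{CS}.

\begin{lemma}\label{lem:kernel}
Let $\ell$ be a Radon measure on $\Omega$ acting on compactly supported continuous sections of $\R\oplus T\Omega$. If $\ell(Pv)=0$ for all $v\in C_c^\infty(\Omega)$, then $\ell=(f,X)\,d\mu_g$ with $(f,X)$ in the kernel of $P^*$.
\end{lemma}

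\begin{proof}
Let $Z=(Z_0,Z_1,\dots,Z_n)$ be the component measures of $\ell$ in a smooth chart, and let $\Delta$ be the Euclidean Laplacian. It suffices to show that $Z\in H^2_{\rm loc}$. By approximation, $\ell(Pv)=0$ for all $v\in C^2_c$. Using \eqref{eq:P}, first with $H^{ij}=\varphi\delta^{ij}$ and $w=0$ for a test function $\varphi$, and then with $H=0$, we get
\[
\Delta Z_0=\partial(a_1*Z)+a_3*Z,\qquad\partial_iZ_j+\partial_jZ_i=a_2*Z\quad(1\le i,j\le n).
\]
Since $\Delta Z_j=\sum_i\partial_i(\partial_iZ_j+\partial_jZ_i)-\partial_j\sum_i\partial_iZ_i$, it follows that
\begin{equation}\label{eq:Z}
\Delta Z=\partial_i(A^iZ)+BZ
\end{equation}
for matrices $A^i\in C^1$ and $B\in C^0$.

Let $G$ be the fundamental solution of $\Delta$, let $\xi$ be a cutoff function, and denote convolution by $\star$. Then $Z-\partial_iG\star(\xi A^iZ)-G\star(\xi BZ)$ is harmonic, hence smooth, on any open set where $\xi=1$. Both $G$ and $\partial G$ lie in $L^p_{\rm loc}$ for $\frac1p=1-\frac1{2n}$, so $Z\in L^p_{\rm loc}$. By Young's inequality, each repetition of this step lowers the reciprocal of the exponent by $\frac1{2n}$. After $n$ steps in all, $Z\in L^2_{\rm loc}$. Now \eqref{eq:Z} gives $\Delta Z\in H^{-1}_{\rm loc}$, so $Z\in H^1_{\rm loc}$. It then gives $\Delta Z\in L^2_{\rm loc}$, so $Z\in H^2_{\rm loc}$.
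\end{proof}

\subsection{Weighted H\"older spaces}\label{sec:spaces}
Let $g\in C^{4,\alpha}(\Ob)$, and let $d$ be the distance to $\partial\Omega$. It is $C^4$ near $\partial\Omega$, since its gradient is the $C^3$ velocity field of the normal geodesics. The weights $\rho,\phi$ of \cite{CH} are bounded, have positive lower bounds on compact subsets of $\Omega$, and satisfy
\[
\rho=e^{-N/d},\qquad\phi=d^2\qquad\text{near }\partial\Omega.
\]
Moreover $\rho$ is $C^1$, $\phi<d$, and each weight varies by at most a fixed factor on each ball $B(x):=B_{\phi(x)}(x)$. The constant $N$ is large in \cite{CH}; here any $N>0$ will do. For $k=0,1,2$, the space $\B_k$ consists of the $C^{k,\alpha}_{\rm loc}(\Omega)$ functions or tensors with finite norm
\[
\|u\|_{\B_k}=\|\rho^{-\frac12}u\|_{L^2(\Omega)}+\sup_{x\in\Omega}\frac{\phi(x)^{4-k+\frac n2}}{\rho(x)^{\frac12}}\Bigl(\sum_{j=0}^k\phi(x)^j\|\nabla^ju\|_{C^0(B(x))}+\phi(x)^{k+\alpha}[\nabla^ku]_{\alpha;B(x)}\Bigr).
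\]
Norms on products are sums. We use three immediate consequences of the definition:
\begin{equation}\label{eq:facts}
\rho^{\frac12}\in\B_0,\qquad\bigl\||\psi|+|V|_g\bigr\|_{\B_0}\le C\|(\psi,V)\|_{\B_0\times\B_1},\qquad|u|_2\le C\rho^{\frac14}\|u\|_{\B_2\times\B_2}.
\end{equation}
The first holds because $|\nabla\rho|\le C\phi^{-1}\rho$. The second holds because $\B_1\subset\B_0$ continuously and taking lengths is Lipschitz. The third holds because $\phi^{-4-n/2}\rho^{1/4}$ is bounded.

\section{Deformation under the no-kernel condition}\label{sec:main}

We solve the inequality for $\Lambda$ first near the boundary and then in the interior. The first step does not involve the kernel, and its proof is given in Section~\ref{sec:boundary}.

\begin{proposition}\label{prop:boundary}
Let $(g,\pi)\in C^{4,\alpha}(\Ob)\times C^{3,\alpha}(\Ob)$. There are a compact set $K\subset\Omega$ and $C>0$ such that for every nonnegative $\Psi\in\B_0$ there is a deformation $u\in C^{2,\alpha}(\Ob)$ with
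\[
\Lambda u\ge\Psi\quad\text{on }\Omega\setminus K,\qquad\|u\|_{\B_2\times\B_2}\le C\|\Psi\|_{\B_0}.
\]
\end{proposition}

\begin{proposition}\label{prop:interior}
Let $(g,\pi)\in C^2(\Ob)\times C^1(\Ob)$ satisfy the no-kernel condition. If $u$ is a $C^2$ deformation with $\Lambda u>0$ outside a compact subset of $\Omega$, then there is $v\in C_c^\infty(\Omega)$ with $\Lambda(u+v)>0$ on all of $\Omega$.
\end{proposition}

\begin{proof}
Choose $\zeta\in C_c(\Omega)$ such that $\omega:=\Lambda u+\zeta$ is positive on $\Omega$. Let $\mathcal C_0$ be the Banach space of continuous sections of $\R\oplus T\Omega$ tending to zero at $\partial\Omega$, normed by the supremum of $|(a,Y)|=|a|+|Y|_g$.

The subspace $\{\omega^{-1}Pv:v\in C_c^\infty(\Omega)\}$ is dense in $\mathcal C_0$. Otherwise the Hahn--Banach and Riesz theorems give a nonzero finite measure $m$ that annihilates it. Then $\omega^{-1}m$ is a nonzero Radon measure on $\Omega$, and Lemma~\ref{lem:kernel} turns it into a nonzero element of the kernel of $P^*$.

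Approximating $\omega^{-1}(2\zeta,0)$, we find $v\in C_c^\infty(\Omega)$ with $|Pv-(2\zeta,0)|<\omega$ on $\Omega$. Hence $\Lambda v>\zeta-\omega=-\Lambda u$, and so $\Lambda(u+v)\ge\Lambda u+\Lambda v>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:boundary} to $\Psi=\rho^{1/2}$, and then apply Proposition~\ref{prop:interior}. This gives $b\in(\B_2\times\B_2)\cap C^{2,\alpha}(\Ob)$ with $\Lambda b>0$ on $\Omega$ and $\Lambda b\ge\rho^{1/2}$ outside a compact set. After multiplying $b$ by a constant, we have
\[
\Lambda b\ge\rho^{\frac12}\quad\text{on }\Omega.
\]

Given $(\psi,V)$, let $\lambda=\|(\psi,V)\|_{\B_0\times\B_1}$ and $\Psi=|\psi|+|V|_g$. By \eqref{eq:facts} and Proposition~\ref{prop:boundary}, there is $u_1$ with $\|u_1\|_{\B_2\times\B_2}\le C\lambda$ and $\Lambda u_1\ge\Psi$ outside $K$. On $K$ we have $|\Lambda u_1|+\Psi\le C\lambda$, and $\rho$ has a positive lower bound. Thus $\Lambda u_1\ge\Psi-C_1\lambda\rho^{1/2}$ on $\Omega$, with $C_1$ independent of $(\psi,V)$. Set
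\[
u=(h,w)=u_1+(C_1+1)\lambda b\in C^{2,\alpha}(\Ob).
\]
Then $\|u\|_{\B_2\times\B_2}\le C\lambda$ and $\Lambda u\ge\Psi+\lambda\rho^{1/2}$. By \eqref{eq:facts}, $|u|_2^2\le C\lambda^2\rho^{1/2}$. If $\lambda\le\epsilon$ and $\epsilon$ is small, Lemma~\ref{lem:taylor} applies and yields
\[
\bar\mu-|\bar J|_{\bar g}\ge\mu-|J|_g+|\psi|+|V|_g+(\lambda-C\lambda^2)\rho^{\frac12}\ge\mu-|J+V|_g+\psi.\qedhere
\]
\end{proof}

\section{The linear inequality near the boundary}\label{sec:boundary}

In this section we prove Proposition~\ref{prop:boundary}. We use integral operators whose value at a point depends only on points closer to the boundary. Such operators respect the weights automatically.

Put $M(t)=t^{-8-n-2\alpha}e^{-N/(2t)}$. When $t=d(x)$ is small, the quantity under the supremum in $\|u\|_{\B_k}$ equals
\begin{equation}\label{eq:local}
\frac1{M(t)}\Bigl([\nabla^ku]_{\alpha;B(x)}+\sum_{j=0}^kt^{-2(k-j+\alpha)}\|\nabla^ju\|_{C^0(B(x))}\Bigr).
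\end{equation}

\subsection{The inequality in a half-space}
Let $\HH_t=\{x\in\R^n:x^n<t\}$, and write $[\,\cdot\,]_t$ for the $\alpha$-H\"older seminorm on $\HH_t$. For $0<\delta<1$, let $\X_k$ be the Banach space of $C^k$ functions on $\HH_\delta$ that vanish for $x^n\le0$ and have finite norm
\[
\|F\|_{\X_k}=\|e^{N/(2x^n)}F\|_{L^2(\{0<x^n<\delta\})}+\sup_{0<t\le\delta}\frac{[\partial^kF]_t}{M(t)}.
\]

\begin{lemma}\label{lem:half}
Let $A>0$, and let $\delta$ be sufficiently small depending on $A$ and $n$. For each nonnegative $\Psi\in\X_0$ there is a symmetric matrix $H=(H^{ij})$ with $\|H\|_{\X_2}\le C\|\Psi\|_{\X_0}$, supported within distance $3\delta$ of $\supp\Psi$, such that
\[
\partial_i\partial_jH^{ij}-A(|H|+|\partial H|)\ge\Psi\quad\text{on }\HH_\delta.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the open unit ball centered at $2e_n$, so that $z^n>1$ and $|z|<3z^n$ on $Q$. Fix $\eta\in C_c^\infty(Q)$ with $\int\eta=1$, and let $\eta^{ij}(z)=z^iz^j\eta(z)$. For $F\in\X_0$ define
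\begin{gather*}
TF(x)=\int_0^\delta\!\!\int_QF(x-sz)\,dz\,ds,\\
(SF)^{ij}=\int_0^\delta sF_s^{ij}\,ds,\qquad F_s^{ij}(x)=\int_Q\eta^{ij}(z)F(x-sz)\,dz.
\end{gather*}
The translation $F\mapsto F(\cdot-sz)$ does not increase $[F]_t$. Nor does it increase the weighted $L^2$ norm, because $e^{N/(2t)}$ is decreasing. By Minkowski's inequality,
\begin{equation}\label{eq:T}
\|TF\|_{\X_0}\le\delta|Q|\,\|F\|_{\X_0}.
\end{equation}
We claim that, with $C_0$ depending only on $\eta$,
\begin{equation}\label{eq:S}
|SF|+|\partial SF|\le C_0T|F|,\qquad\|SF\|_{\X_2}\le C\|F\|_{\X_0},\qquad\partial_i\partial_j(SF)^{ij}=F.
\end{equation}

The mollification $F_s$ is smooth, with $\partial^lF^{ij}_s(x)=s^{-l}\int\partial^l\eta^{ij}(z)F(x-sz)\,dz$. The cases $l=0,1$ give the first claim.

For $l\ge1$ we may subtract $F(x)$ from $F(x-sz)$ in this integral, so $|\partial^lF_s|\le Cs^{\alpha-l}[F]_t$ on $\HH_t$. The cases $l=2,3$ show that $SF$ is $C^2$ and that, for $x,y\in\HH_t$,
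\[
|\partial^2SF(x)-\partial^2SF(y)|\le C[F]_t\int_0^\infty\min\bigl(s^{\alpha-1},|x-y|s^{\alpha-2}\bigr)\,ds\le C[F]_t|x-y|^\alpha.
\]
The weighted $L^2$ bound follows from the first claim and \eqref{eq:T}. This proves the second claim.

If $F$ is smooth and vanishes for $x^n\le0$, then $F(x-sz)=0$ for $s$ near $\delta$, and integration by parts gives
\[
\partial_i\partial_j(SF)^{ij}(x)=\int_Q\eta(z)\int_0^\delta s\,\frac{d^2}{ds^2}F(x-sz)\,ds\,dz=F(x).
\]
Any $F\in\X_0$ is a uniform limit of such functions, namely of $\int\eta(z)F(\cdot-sz)\,dz$ as $s\to0$. So the third claim holds in distributions, and hence pointwise.

Now suppose $AC_0\delta|Q|\le\frac12$, and set
\[
F=\sum_{m=0}^\infty(AC_0T)^m\Psi,\qquad H=SF.
\]
By \eqref{eq:T} the series converges and $\|F\|_{\X_0}\le2\|\Psi\|_{\X_0}$. Also $F\ge0$, since $T$ preserves positivity. Thus \eqref{eq:S} gives the bound on $H$ and
\[
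\partial_i\partial_jH^{ij}-A(|H|+|\partial H|)\ge F-AC_0TF=\Psi.
\]
Finally, the cone $\Gamma=\{z:|z|\le3z^n\}$ is convex and contains $Q$. So $F$ and $H$ vanish outside $\supp\Psi+\Gamma$, and the part of this set in $\HH_\delta$ lies within $3\delta$ of $\supp\Psi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:boundary}}
Cover $\partial\Omega$ by finitely many $C^4$ boundary charts with $x^n=d$. Choose smooth functions $\chi_a\ge0$, compactly supported in the respective charts, with $\sum_a\chi_a=1$ near $\partial\Omega$. Let $L_a$ be a compact neighborhood of $\supp\chi_a$ in its chart. By \eqref{eq:P}, there is $A>0$ such that for every $H$,
\begin{equation}\label{eq:A}
\Lambda(h[H],0)\ge\partial_i\partial_jH^{ij}-A(|H|+|\partial H|)\quad\text{on }L_a.
\end{equation}
Note that $M(t\pm t^2)/M(t)\to e^{\pm N/2}$ as $t\to0$. We fix $\delta$ so small that Lemma~\ref{lem:half} applies and the following hold:
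\begin{itemize}
\item on $\{d<\delta\}$, formula \eqref{eq:local} is valid and $\sum_a\chi_a=1$;
\item the $4\delta$-neighborhood of $\supp\chi_a$ in $\{x^n\ge0\}$ lies in $L_a$;
\item on $(0,\delta]$, $M$ is increasing and $M(t-t^2)\le\theta M(t)$ for some $\theta<1$.
\end{itemize}
By homogeneity we may assume $\|\Psi\|_{\B_0}=1$.

Let $\Psi_a=\chi_a\Psi$, viewed as a function on $\HH_\delta$ by extension by zero. We check that $\|\Psi_a\|_{\X_0}\le C$. The $L^2$ bound is clear. Suppose that $y^n\le x^n=t$ with $0<t<\delta$, and let $c>0$ be a small fixed constant. If $|x-y|<ct^2$, then either $\Psi_a$ vanishes at both points or $y\in B(x)$, and \eqref{eq:local} gives
\[
|\Psi_a(x)-\Psi_a(y)|\le CM(t)|x-y|^\alpha.
\]
If $|x-y|\ge ct^2$, the same bound follows from $|\Psi_a(x)|+|\Psi_a(y)|\le2t^{2\alpha}M(t)$. Since $M$ is increasing, $\|\Psi_a\|_{\X_0}\le C$.

Let $H_a$ be given by Lemma~\ref{lem:half} for $\Psi_a$. By its support property, it extends by zero to a tensor on $\{d<\delta\}$. Take a smooth function $\xi$ that equals $1$ on $\{d\le\delta/4\}$ and $0$ on $\{d\ge\delta/2\}$, and define
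\[
u=\Bigl(\xi\sum_ah[H_a],\,0\Bigr),\qquad K=\{d\ge\delta/4\}.
\]
Superadditivity of $\Lambda$ and \eqref{eq:A} give $\Lambda u\ge\sum_a\Psi_a=\Psi$ on $\Omega\setminus K$.

It remains to estimate $u$. Let $m_j(t)=\sup_{\HH_t}|\partial^jH_a|$ for $j=0,1,2$. These quantities are finite and tend to zero with $t$, since $\partial^2H_a$ is H\"older continuous and $H_a=0$ for $x^n\le0$. Comparing values at $x$ and $x-t^2e_n$, we get
\[
m_2(t)\le m_2(t-t^2)+Ct^{2\alpha}M(t),\qquad m_j(t)\le m_j(t-t^2)+t^2m_{j+1}(t)\quad(j=0,1).
\]
The iterates of $t\mapsto t-t^2$ tend to zero, and $M$ decreases geometrically along them. Summing over the iterates, for $j=2,1,0$ in turn, gives
\[
m_j(t)\le Ct^{2(2-j+\alpha)}M(t)\qquad(0<t\le\delta).
\]
We also have $[\partial^2H_a]_t\le CM(t)$. If $t=d(x)\le\delta/2$, then $B(x)\subset\{d<t+t^2\}$ and $M(t+t^2)\le CM(t)$, so these estimates bound \eqref{eq:local} with $k=2$. They also give $\|u\|_{C^{2,\alpha}(\Ob)}\le C$, which handles the points with $d(x)>\delta/2$. The weighted $L^2$ bound is part of $\|H_a\|_{\X_2}\le C$. Hence $\|u\|_{\B_2\times\B_2}\le C$. \qed

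\medskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Higher regularity and interpolation}\label{sec:higher}

For unweighted estimates, an explicit barrier can replace Proposition~\ref{prop:boundary}.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Fix a smooth metric $\hat g$ on $\Ob$ and a smooth nondecreasing function $\kappa$ with $\kappa=0$ on $(-\infty,\frac12]$ and $\kappa=1$ on $[1,\infty)$. For $t\ge0$ let
\[
q_0(t)=t^{k+\alpha},\qquad q_s(t)=\kappa(t/s)\,t^{k+\alpha}\quad(0<s\le1).
\]
Define $\beta_s$ by $\beta_s''=q_s$ and $\beta_s(0)=\beta_s'(0)=0$, and set $u_s=(-\beta_s(r)\hat g,0)$. Then $u_s\in C_c^\infty(\Omega)$ for $s>0$, and $u_s\to u_0$ in $C^2(\Ob)$ as $s\to0$. Because $q_s(t)=s^{k+\alpha}q_1(t/s)$, the seminorm $[q_s^{(k)}]_{\alpha;[0,\infty)}$ is finite and independent of $s>0$. Hence the $u_s$ are bounded in $C^{k+2,\alpha}(\Ob)$.

Since $q_s$ is nondecreasing, $0\le\beta_s'(t)\le tq_s(t)$ and $0\le\beta_s(t)\le t^2q_s(t)$. So, uniformly in $s\in[0,1]$ and in $(g,\pi)$ near $(g_0,\pi_0)$,
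\[
|u_s|_2\le Cq_s(r),\qquad\Lambda u_s=\tfrac12q_s(r)\bigl(|\nabla r|_g^2\tr_g\hat g-\hat g(\nabla r,\nabla r)+O(r)\bigr).
\]
The quantity $|\nabla r|_g^2\tr_g\hat g-\hat g(\nabla r,\nabla r)$ is positive where $dr\ne0$. Thus $\Lambda u_s\ge cq_s(r)$ on $\{r\le r_0\}$, for some uniform $c,r_0>0$.

Proposition~\ref{prop:interior} gives $v\in C_c^\infty(\Omega)$ such that $\Lambda(u_0+v)>0$ on $\Omega$ at the data $(g_0,\pi_0)$. Decrease $r_0$ so that $v=0$ on $\{r\le r_0\}$. By continuity, $\Lambda(u_s+v)$ has a uniform positive lower bound on the compact set $\{r\ge r_0\}$, for all small $s$ and all $(g,\pi)$ in a small $C^2\times C^1$ neighborhood $\mathcal U$. For $s\le r_0$ we have $r_0^{k+\alpha}\le q_s(r)\le1$ on that set. Therefore a fixed multiple $b_s$ of $u_s+v$ satisfies
\[
\Lambda b_s\ge2q_s(r),\qquad|b_s|_2\le Cq_s(r),\qquad\|b_s\|_{C^{k+2,\alpha}}\le C
\]
on $\Omega$, for all small $s>0$ and all $(g,\pi)\in\mathcal U$.

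Given $(\psi,V)$, choose such an $s$ with $\supp(\psi,V)\subset\{r\ge s\}$. Then $|\psi|+|V|_g\le\lambda q_s(r)$. Take $(h,w)=\lambda b_s\in C_c^\infty(\Omega)$. If $\epsilon$ is small, Lemma~\ref{lem:taylor} gives
\[
\bar\mu-|\bar J|_{\bar g}\ge\mu-|J|_g+(2\lambda-C\lambda^2)q_s(r)\ge\mu-|J|_g+|\psi|+|V|_g,
\]
which implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Let $(g,\pi)=\chi(g_1,\pi_1)+(1-\chi)(g_2,\pi_2)$ and
\[
\psi=\chi(\mu_1-|J_1|_{g_1})+(1-\chi)(\mu_2-|J_2|_{g_2})-(\mu-|J|_g).
\]
The function $\psi$ is continuous and vanishes outside the fixed compact set $\supp\chi(1-\chi)$. As both data sets tend to $(g_0,\pi_0)$ in $C^2\times C^1$, so does $(g,\pi)$, and $\psi\to0$ uniformly. Apply Theorem~\ref{thm:higher} with $V=0$.
\end{proof}

\end{document}
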